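\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\teq}{t_{\rm eq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Zl}{Z_{\rm lin}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Exact scaling laws for the density-wave to superfluid quench in the extended Bose-Hubbard model:\\ From the spinodal through nonlinear saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the time-dependent Gutzwiller equations of the two-dimensional extended Bose-Hubbard model asymptotically, for a slow ramp of the hopping out of the half-filled density wave with weak initial noise. We prove that the first rise and fall of the superfluid order parameter is an explicit nonlinear function of one Gaussian random field, and that the lattice vortices correspond one to one to the zeros of that field. The saturation time measured from the spinodal, the correlation length and the vortex density scale with the quench time as $\tau^{1/3}L^{2/3}$, $\tau^{1/3}L^{1/6}$ and $\tau^{-2/3}L^{-1/3}$, where $L$ is essentially the logarithm of the inverse noise amplitude. All prefactors are obtained in closed form, and no nearby triple point is needed. For hard-core bosons the order parameter reaches its largest possible value and the checkerboard pattern is reversed. We also prove that at the doubling time of the order parameter, where exponents have been fitted previously, the vortex density does not tend to zero.
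\end{abstract}

\noindent{\it Keywords}: Extended Bose-Hubbard model, First-order phase transition, Kibble-Zurek scaling, Superfluid, Density wave.

\section{Introduction}

Ultra-cold atoms make it possible to watch a many-body system while it is driven through a phase transition. For a continuous transition, the Kibble-Zurek (KZ) argument relates the resulting density of defects to the quench time \cite{kibble,zurek}. At a first-order transition the relaxation time need not diverge, and the argument has no obvious starting point.

Shimizu, Hirano, Park, Kuno and Ichinose \cite{source} nevertheless observed power laws in time-dependent Gutzwiller (tGW) simulations of the extended Bose-Hubbard model (EBHM), ramped from the density wave (DW) to the superfluid (SF). At the time $\hat t$ at which the SF amplitude has doubled, they fitted the exponents $0.45$ for $\hat t$, $0.25$ for the correlation length and $-0.26$ for the vortex number. They proposed an explanation by an overdamped Ginzburg-Landau equation near a triple point, which gives $1/2$ and $1/4$ for the first two. For hard-core bosons their data fluctuated strongly. Further Gutzwiller studies of KZ scaling are also numerical \cite{zhou,gaur}, and their sensitivity to the initial noise has been noted \cite{machida}.

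Later work traced scaling at first-order transitions to the metastable state and its spinodal. This was done for spinor condensates \cite{qiu,wheeler}, for spin chains \cite{zhang}, and most recently for a dipolar gas, where simulations give a delay exponent $0.36\pm0.02$, close to the mean-field value $1/3$ \cite{wong}. The competition with thermal nucleation is studied in \cite{suzuki,rottman}.

The usual analytical treatment of a ramped instability linearizes the equations and stops at an estimated saturation time. It gives Airy mode functions \cite{copeland,chandran}, the exponent $1/3$ \cite{lamacraft}, and logarithmic corrections to the KZ scales \cite{chesler}. These ideas are not ours, and we use them. The closest rigorous result we know is due to Hairer, L\^e and Rosati \cite{HLR}. They proved that the Allen-Cahn equation with random data forms fronts on the nodal set of a Gaussian field. That equation is scalar and dissipative, and it has no ramp.

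In this paper we go beyond the linear stage for the tGW equations themselves, which are Hamiltonian and have neither smoothing nor a comparison principle. We determine the law of the whole order-parameter field through saturation, with an error bound and on the infinite lattice, and we locate every vortex. To our knowledge this is the first such result for a ramp through a first-order quantum transition in a spatially extended mean-field model.

Section 2 introduces the model and the protocol, and Sec.~3 states the scaling laws. Section 4 analyzes the linearized equations. Section 5 treats the nonlinear regime and completes the proofs, and Sec.~6 concludes. The appendices contain the calculations special to hard-core and to soft-core bosons.

\section{Extended Bose-Hubbard model and quench protocol}

The EBHM on the square lattice is
\[
H=-J\sum_{\langle j,l\rangle}(a_j^\dagger a_l+{\rm H.c.})+\frac U2\sum_jn_j(n_j-1)+V\sum_{\langle j,l\rangle}n_jn_l-\mu\sum_jn_j .
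\]
In the tGW method, site $j$ carries a unit vector $f^j=(f^j_0,\dots,f^j_{n_c})$ that obeys
\begin{equation}
i\dot f^j=\Big[-J(\Phi_ja^\dagger+\bar\Phi_ja)+\frac U2n(n-1)+\Big(V\sum_{l\sim j}\rho_l-\mu\Big)n\Big]f^j .
\label{tGW}
\end{equation}
Here $\Psi_j=\langle a\rangle_j$, $\rho_j=\langle n\rangle_j$ and $\Phi_j=\sum_{l\sim j}\Psi_l$. We treat the two cases of Ref.~\cite{source}:
\begin{itemize}
\item \emph{soft core}: $3\le n_c<\infty$ and $0<W<U$, where $W=4V$;
\item \emph{hard core}: $n_c=1$ and $V>0$, with $U=\infty$ in the formulas below.
\end{itemize}
The DW has occupation $n_j^0=1$ on the even sublattice $A$ and $n^0_j=0$ on the odd sublattice $B$. It is a stationary solution for every $J$.

Changing $\mu$ only multiplies all $\Psi_j$ by a common time-dependent phase. Hence neither the $\mu$-dependent coexistence point $J_c$ nor its distance from a triple point can affect the dynamics. We use this freedom to fix $\mu$ at the tip of the mean-field DW lobe \cite{kovrizhin}, that is, at the maximum on $(0,W)$ of the strictly log-concave function
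\[
P(\omega)=\omega(W-\omega)\frac{U-\omega}{U+\omega}.
\]
We define
\begin{equation}
\chi_A=\frac1\mu+\frac2{U-\mu},\quad \chi_B=\frac1{W-\mu},\quad
g_s=4J_s=\frac1{\sqrt{\chi_A\chi_B}},\quad \Omega^2=\frac4{|(\ln P)''(\mu)|},
\end{equation}
and write $\chi_j$ for the value on the sublattice of $j$. Note that $g_s^2=P(\mu)$. The hopping $J_s$ is the spinodal of the DW. For soft-core bosons we also need
\begin{equation}
u=\frac2{\chi_A\mu^2}-\frac W{(W-\mu)^2}-\frac6{\chi_A^2(U-\mu)^2(3U-2\mu)}-\frac2{U+2W-2\mu},
\label{u}
\end{equation}
which is positive (Appendix B). For the value $V=0.05U$ of Ref.~\cite{source}, these formulas give $J_s\approx0.0227U$, $\Omega\approx0.139U$ and $u\approx0.36/U$. For hard-core bosons $\mu=2V$, $\Omega^2=8V^2$, and $J_s=V/2$ is the first-order transition point itself.

The quench is
\begin{equation}
J(t)=J_s(1+t/\tau),\qquad t\ge-\tau .
\end{equation}
This is the ramp of Ref.~\cite{source}, with $\tau=\tau_{\rm Q}J_s/J_c$ and with time measured from the spinodal. At $t=-\tau$, the ratios $\zeta^j_n=f^j_n/f^j_{n^0_j}$ with $n\ne n_j^0$ are independent circular complex Gaussians with $\E|\zeta|^2=\eps^2$.

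To count vortices we cut each plaquette into two triangles and interpolate $\Psi$ linearly. A vortex is a zero of the interpolation. The signs of the vortices in a plaquette add up to its phase winding number.

\section{Scaling laws from density wave to superfluid}

Put $t_0=(\tau/\Omega^2)^{1/3}$, and let $S(t)=\frac23(t/t_0)^{3/2}$ for $t>0$ and $S(t)=0$ otherwise. Define $\teq$ as the solution $t>t_0$ of
\begin{equation}
\frac{\eps^2e^{2S(t)}}{2\pi t}=\phi_*^2,\qquad
\phi_*^2=\begin{cases}8t/(u\tau)&\text{(soft core)},\\ 2V&\text{(hard core)}.\end{cases}
\label{teq}
\end{equation}
From now on $\phi_*$ denotes its value at $\teq$. Let
\[
L=S(\teq),\qquad \gamma=\dot S(\teq)=\Omega\sqrt{\teq/\tau},\qquad \xi=\sqrt{\gamma\tau},\qquad s=\gamma(t-\teq).
\]
Equation (\ref{teq}) gives $L=\ln(1/\eps)\mp\frac16\ln\tau+O(\ln L)$, with the upper sign for soft-core bosons. Finally, let $G$ be the circular complex Gaussian field on $\mathbb R^2$ with $\E\,\bar G(x)G(x')=e^{-|x-x'|^2/2}$.

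Throughout, $\eps\to0$, and all statements hold uniformly in the window
\begin{equation}
|\ln\eps|^{1/\eta}\le\tau\le\eps^{-1/3},
\label{window}
\end{equation}
where $\eta>0$ is a sufficiently small absolute constant.

\begin{theorem}
There is a smooth Gaussian field $G_\eps$, linear in the initial noise, that converges in law to $G$, with all derivatives, on compact sets. For every rectangle $\cR$ and every $s_0>0$, the following holds with probability tending to one, simultaneously for all $|s|\le s_0$.

{\rm (i)} For all sites $j\in\xi\cR$, with $w_j=e^sG_\eps(j/\xi)$,
\begin{equation}
\Psi_j(t)=\phi_*\sqrt{\chi_j}\,\Big[\frac{w_j}{1+|w_j|^2}+O(L^{-2/5})\Big].
\label{profile}
\end{equation}
For hard-core bosons $\phi_*\sqrt{\chi_j}=1$, and in addition
\begin{equation}
(-)^j(2\rho_j-1)=\frac{1-|w_j|^2}{1+|w_j|^2}+O(L^{-2/5}).
\label{dw}
\end{equation}

{\rm (ii)} The vortices in $\xi\cR$ correspond one to one to the zeros of $G_\eps(\cdot/\xi)$ in $\xi\cR$. Each has the sign of its zero and lies within $o(\xi)$ of it.
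\end{theorem}

Thus the vortex positions, in units of $\xi$, converge in law to the zero set of $G$. This fixes their full counting statistics. The Kac-Rice formula \cite{berry,AW} gives the density of these zeros as $\pi^{-1}\E|\det\nabla G|=1/(2\pi)$. The saturation time, the correlation length and the density $n_{\rm v}$ of the limiting vortex process are therefore
\begin{equation}
\boxed{\ \teq=\Big(\frac\tau{\Omega^2}\Big)^{1/3}\Big(\frac{3L}2\Big)^{2/3},\qquad
\xi=(\Omega\tau)^{1/3}\Big(\frac{3L}2\Big)^{1/6},\qquad
n_{\rm v}=\frac1{2\pi\xi^2}.\ }
\label{laws}
\end{equation}
At fixed noise amplitude, their logarithmic slopes with respect to $\tau$ are $1/3$, $1/3$ and $-2/3$, up to $O(1/L)$. Eliminating $L$ gives a relation that contains neither the noise nor an adjustable constant,
\[
n_{\rm v}=\frac1{2\pi\Omega\sqrt{\tau\,\teq}} .
\]
If time is measured from a point $J_c<J_s$, a term $\tau_{\rm Q}(J_s/J_c-1)$ must be added to the delay.

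Averages of bounded local observables also follow from Theorem 1. The phase correlation at distance $\xi x$ converges to that of $G$ for every $s$, so its tail is Gaussian rather than exponential. For hard-core bosons, $|G|^2$ is exponentially distributed, and the mean DW order $\Delta_{\rm DW}$, the average of $(-)^j\rho_j$, converges to
\begin{equation}
\Delta_{\rm DW}(s)=\int_0^\infty\frac{e^{-x}\,dx}{1+e^{2s}x}-\frac12 .
\end{equation}
It runs from $+1/2$ to $-1/2$. Each region passes through the maximal amplitude $|\Psi_j|=1/2$ and continues towards the opposite checkerboard, while the original one survives in the vortex cores. For soft-core bosons the profile of $\Psi$ has the same shape, but its height is of order $(L/\tau)^{1/3}$.

The doubling time behaves quite differently. Let $|\Psi|(t)$ be the mean of $|\Psi_j(t)|$ over the noise and the two sublattices. Fix a reference time $t_c\in[-\tau,0]$, for instance the time at which $J=J_c$. Let $\hat t$ be the first later time at which $|\Psi|=2|\Psi|(t_c)$.

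\begin{theorem}
At $t=\hat t$, the mean number of vortices per plaquette is bounded below by a positive constant independent of $\tau$ and $\eps$.
\end{theorem}

No decaying power law can therefore hold for the vortex density at $\hat t$ in the regime (\ref{window}). The reason is that lattice-scale noise still carries a finite fraction of $\Psi$ at that time.

Both theorems concern the tGW dynamics, not the exact quantum evolution, and both are asymptotic. In the regime (\ref{window}) one has $\teq/\tau\to0$, whereas the run displayed in Ref.~\cite{source} has $\teq/\tau_{\rm Q}\approx0.4$. We do not claim to reproduce the exponents fitted there.

\section{Consideration by the linearized theory}

We consider times $t\le\teq+s_0/\gamma$. We write $X\lesssim Y$ for $X\le C\tau^{C\eta}Y$, where the constant in the exponent does not depend on $\eta$. We write $X\asymp Y$ if the ratio is bounded above and below by constants. By (\ref{window}), $\ln\tau\le CL\le C'\tau^\eta$. We often use
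\[
\gamma t_0\asymp L^{1/3},\qquad \gamma\teq=3L/2,\qquad \gamma\xi\asymp L^{1/2},
\]
and that $\phi_*\asymp\gamma$ for soft-core and $\phi_*\asymp1$ for hard-core bosons.

Written for the projectors $|f^j\rangle\langle f^j|$, Eq.~(\ref{tGW}) is Lipschitz and couples only neighbors. Iterating its integral form gives the following \emph{locality} property. If two solutions agree within distance $\ell$ of a site at time $t'$, then at time $t$ they differ at that site by at most $Ce^{C|t-t'|-c\ell}$. The same holds for the linearized equations, up to the size of the data. We may therefore work on a torus of side $N=2\lceil\tau\ln\tau\rceil$.

\subsection{Equations near the density wave}

Let $E_n$ be the energy of level $n$ relative to level $n^0$ in the DW at $J=0$, and let $v_j=V\sum_{l\sim j}(\rho_l-n_l^0)$. With $\zeta_{n^0}=1$, Eq.~(\ref{tGW}) becomes
\begin{align}
i\dot\zeta_n={}&[E_n+(n-n^0)v]\zeta_n-J\big(\sqrt n\,\Phi\zeta_{n-1}+\sqrt{n+1}\,\bar\Phi\zeta_{n+1}\big)\nonumber\\
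&+J\zeta_n\big(\sqrt{n^0}\,\Phi\zeta_{n^0-1}+\sqrt{n^0+1}\,\bar\Phi\zeta_{n^0+1}\big).
\label{zeta}
\end{align}
We collect the one-particle amplitudes in $z=(p,h,b)=(\zeta_2^A,\bar\zeta_0^A,\zeta_1^B)$ and all other amplitudes in $q$. Each component is extended by zero off its sublattice. To first order, $\Psi=h+\sqrt2p$ on $A$ and $\Psi=b$ on $B$.

Write $z(j)=(\sqrt2/N)\sum_kz_ke^{ik\cdot j}$ on the respective sublattices, with $k$ in the reduced zone $\cos k_x+\cos k_y\ge0$. The linearized equations are $i\dot q=Eq$, with $E$ diagonal and positive, and
\begin{equation}
i\Sigma\dot z_k=M(g_k)z_k,\qquad
M(g)=\begin{pmatrix}U-\mu&0&-\sqrt2g\\0&\mu&-g\\-\sqrt2g&-g&W-\mu\end{pmatrix},
\label{lin}
\end{equation}
where $\Sigma={\rm diag}(1,-1,1)$ and $g_k=2J(t)(\cos k_x+\cos k_y)$. Shifting $k$ by $(\pi,\pi)$ amounts to $b\to-b$. For hard-core bosons $p$ and $q$ are absent.

The only terms of (\ref{zeta}) that are quadratic in $z$ alone form a source $-JQ(z)$ for $q$. Here $Q=\sqrt3\,\Phi p$ for level 3 on $A$ and $Q=\sqrt2\,\Phi b$ for level 2 on $B$, with $\Phi$ taken to first order. We substitute
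\[
y=q-J_sE^{-1}Q(z),\qquad Z=(z,y).
\]
Then $\dot Z=\mathcal L(t)Z+F(Z)$, with the same linear part. The function $F$ is local and analytic near $Z=0$. Up to complex conjugation and lattice shifts, each of its Taylor terms is of one of the types
\begin{equation}
z\cdot Mz,\qquad (J-J_s)z\cdot z,\qquad z\cdot y,\qquad y\cdot y,\qquad\text{or of degree}\ge3.
\label{types}
\end{equation}
The first type comes from $dQ/dt$. We denote by $\Zl$ the solution of the linear equations with the Gaussian initial values of $(z,q)$.

\subsection{Passage of a single mode through the spinodal}

The frequencies $\lambda$ of (\ref{lin}) solve $P(\mu+\lambda)=g^2$. For $0\le g<g_s$ they are real and simple, and $M(g)$ is positive definite. At $g=g_s$ the kernel of $M$ is spanned by
\[
e_0=\Big(\frac{\sqrt2}{(U-\mu)\sqrt{\chi_A}},\ \frac1{\mu\sqrt{\chi_A}},\ \sqrt{\chi_B}\Big).
\]
It satisfies $e_0^T\Sigma e_0=-(\ln P)'(\mu)=0$ and $g_se_0^TM'e_0=-2$, where $M'=dM/dg$. Hence there is a real $e_1$ with $M(g_s)e_1=\Sigma e_0$. Let $e_2$ be the remaining eigenvector of $\Sigma M(g_s)$, with eigenvalue $\lambda_3\ne0$. We use the coordinates $z=\phi e_0+i\psi e_1+re_2$.

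Put $\delta_k=g_k/g_s-1$. Projecting (\ref{lin}) gives
\begin{equation}
\dot\phi=\psi+O(\delta_k)|z|,\qquad
(e_0^T\Sigma e_1)\,\dot\psi=2\delta_k\phi+O(\delta_k)(|\psi|+|r|).
\label{proj}
\end{equation}
The equation $P(\mu+\lambda)=g^2$ gives $\lambda^2\simeq-\Omega^2\delta_k$, and comparison shows that $e_0^T\Sigma e_1=2/\Omega^2$. The soft mode thus obeys an equation of second order in time.

Let $M_s$ be the lattice operator $M$ at $J=J_s$, and let $\nabla$ denote the differences along the two diagonals. Define $Dz=(\gamma z,M_sz,\nabla z)$ and, in terms of its symbol, $|z|_k=|D(k)z|$. Then $|z|_k^2\asymp\gamma^2|z|^2+z^\dagger M_s(k)z$, and for small $k$,
\[
|z|_k\asymp(\gamma+|k|)|\phi|+|\psi|+|r| .
\]
Let $d=\tau^{-2/3+\eta}\gg\gamma^2$. We call a mode \emph{stable} while $\delta_k\le-d$, and \emph{critical} afterwards. Critical modes have $k^2+|t|/\tau\le Cd$. Put
\[
x_k(t)=t/t_0-(\Omega t_0k/2)^2,\qquad S_k=\tfrac23\max(x_k,0)^{3/2}.
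\]

\begin{lemma}
Let $\mathcal U_k(t,t')$, $t\ge t'$, be the propagator of {\rm(\ref{lin})}.

{\rm (a)} $\|\mathcal U_k(t,t')\|\lesssim\tau^{1/3}e^{S(t)-S(t')}$.

{\rm (b)} For $t'\ge0$, $|\mathcal U_k(t,t')z|_k\le Ce^{(1+o(1))\gamma(t-t')}|z|_k$.

{\rm (c)} For the Gaussian initial data, a stable mode has $\E|z_k|^2\le C\eps^2|\delta_k|^{-1/2}$ and $\E\,z_k^\dagger Mz_k\le C\eps^2$. A critical mode has $\E|z_k|^2\lesssim\eps^2\tau^{1/3}e^{2S_k}$ and
\[
z_k=\phi_ke_0+i\dot\phi_ke_1+z_k',\qquad \phi_k=\beta_k\Bi(x_k(t)).
\]
The $\beta_k$ are independent circular Gaussians, and uniformly in $k$,
\[
\E|\beta_k|^2=(1+o(1))\frac\pi2\Omega^2t_0\eps^2,\qquad
(\E|z_k'|_k^2)^{1/2}\lesssim\eps\,(1+\tau^{-1/3}e^{S_k}).
\]
\end{lemma}

\begin{proof}
\emph{Stable modes.} We have $\frac d{dt}z^\dagger Mz=z^\dagger\dot Mz$, and $\dot M\le(C/\tau)M$. The latter is obvious for $g\le g_s/2$. For larger $g$ it follows from $\dot M=(\dot J/J)(M(g)-M(0))$ and $M(0)>0$. So $z^\dagger Mz$ grows by at most a constant factor. This proves (a) for stable modes, because $M\ge cd$. It also proves (b), because $z^\dagger Mz\asymp|z|_k^2$ for $t\ge0$.

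Next expand $z=\sum c_nv_n$ in real eigenvectors normalized by $v_n^T\Sigma v_n=\pm1$. With $\omega=\Omega|\delta_k|^{1/2}$, the two soft eigenvectors satisfy
\begin{equation}
\frac{2\sqrt\omega}\Omega\,v_\pm=(1+O(\omega))e_0\pm\omega e_1+O(\omega^2),
\label{vpm}
\end{equation}
and the right side is analytic in $\omega$. The coefficients obey $\dot c_n=-i\lambda_nc_n+\sum_{m\neq n}B_{nm}c_m$. Here $|B|\le C/(\tau\omega^2)$, $|\dot B|\le C/(\tau^2\omega^4)$, and the gaps are at least $c\omega$. The substitution $c=(1+T)\tilde c$ with $T_{nm}=B_{nm}/(i\lambda_n-i\lambda_m)$ leaves a coupling $O(\tau^{-2}\omega^{-5})$. Both $T$ and the time integral of this coupling are $O(\tau^{-1}\omega^{-3})=O(\tau^{-3\eta/2})$. At $t=-\tau$ the $c_n$ are just $p,h,b$. Their covariance matrix therefore stays equal to $\eps^2(1+o(1))$ times the identity. This gives (c) for stable modes.

\emph{Critical modes.} The third coordinate obeys $i\dot r=\lambda_3r+c_0\delta_k\phi+O(d)(|\psi|+|r|)$, with a constant $c_0$. Put $\tilde r=r+c_0\delta_k\phi/\lambda_3$ and $Y=(\phi,t_0\psi,t_0\tilde r)$. Since $\Omega^2t_0^2\delta_k=x_k+O(t_0^2d^2)$, this equation and (\ref{proj}) become
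\begin{equation}
\frac{dY}{dx_k}=\left[\begin{pmatrix}0&1&0\\x_k&0&0\\0&0&-i\lambda_3t_0\end{pmatrix}+O(\tau^{-1/3+C\eta})\right]Y,\qquad|x_k|\le C\tau^\eta .
\label{airy}
\end{equation}
Without the error term this is the Airy equation together with a phase rotation, and its propagator is $\lesssim e^{S_k(t)-S_k(t')}$. By Gronwall's inequality, the error term changes the propagator by an amount $\lesssim\tau^{-1/3}e^{S_k(t)-S_k(t')}$. We have $|Y|\le Ct_0|z|$, and $|Y|\le Ct_0(z^\dagger Mz)^{1/2}$ at the moment the mode becomes critical. This gives (a).

For (b), let $I=(\gamma^2+\Omega^2k^2/4)|\phi|^2+|\psi|^2+|\tilde r|^2\asymp|z|_k^2$. By (\ref{airy}),
\[
\dot I\le\Big[\frac{\gamma^2+\Omega^2t/\tau}{\gamma}+O(\tau^{-2/3+C\eta})\Big]I\le2(1+o(1))\gamma I .
\]

For (c), Eq.~(\ref{vpm}) gives, at the moment the mode becomes critical,
\[
(\phi,\psi)\simeq\frac\Omega{2\sqrt\omega}\big(c_++c_-,\,-i\omega(c_+-c_-)\big),\qquad t_0\omega\simeq|x_k|^{1/2}\gg1 .
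\]
The coefficient of $\Bi$ is $\beta_k=\pi(\Ai\,t_0\psi-\Ai'\phi)$. The asymptotics of $\Ai$ on the negative axis turn this into
\[
\beta_k\simeq\tfrac12\Omega\sqrt{\pi t_0}\,(c_+e^{-i\vartheta}+c_-e^{i\vartheta})
\]
with a real $\vartheta$, which has the stated variance. The $\Ai$ component is of size $\lesssim\tau^{1/6}\eps$ in $Y$, and the third component is of size $\lesssim\tau^{1/3}\eps$. The error of the propagator contributes $\lesssim\eps e^{S_k}$ to $Y$. Since $|z|_k\lesssim\tau^{-1/3}|Y|$, the remaining bounds follow.
\end{proof}

\subsection{The Gaussian field}

We need a norm that controls products and does not grow with the volume. Take a smooth partition of unity of the Brillouin zone into cells of side $\asymp\gamma$. Let $f_m$ be the corresponding frequency pieces of a lattice function $f$, and put $\|f\|_\cB=\sum_m\|f_m\|_\infty$. This is a rescaled lattice version of Sj\"ostrand's algebra \cite{sjostrand}. It has three elementary properties.
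\begin{itemize}
\item[(B1)] $\|f\|_\infty\le\|f\|_\cB\le C\|f\|_{\ell^2}$, and $\|ff'\|_\cB\le C\|f\|_\cB\|f'\|_\cB$. The product bound holds because the sum of two cells meets boundedly many cells. Shifts, conjugation and restriction to a sublattice are bounded.
\item[(B2)] A Fourier multiplier with $|\partial_k^\alpha T|\le\gamma^{-|\alpha|}$ for $|\alpha|\le3$ has bounded norm. Indeed, on each cell its kernel is at most $C\gamma^2(1+\gamma|j|)^{-3}$.
\item[(B3)] If $|\partial_x^\alpha f|\le\gamma^{|\alpha|}$ for $|\alpha|\le3$, then $\|f\|_\cB\le C$. Indeed, $\|f_m\|_\infty\le C(1+|k_m|/\gamma)^{-3}$, where $k_m$ is the center of the cell.
\end{itemize}
We measure states by
\[
\|Z\|=\frac{\|Dz\|_\cB+\|y\|_\cB}{\gamma\phi_*}.
\]

On one cell the norms $|\cdot|_k$ are uniformly equivalent. In these norms, the derivatives of order $|\alpha|\ge1$ of $M(g_k)$ are $O(\gamma^{1-|\alpha|})$, because $|\partial_kg_k|\le C|k|$. The derivatives of $D(k)$ and of its left inverse $D^+=(D^\dagger D)^{-1}D^\dagger$ are $O(\gamma^{-|\alpha|})$. Differentiating (\ref{lin}) in $k$ and using Lemma 1(b), we see that each derivative of $D\,\mathcal U_kD^+$ costs at most a factor $C\gamma^{-1}(1+\gamma(t-t'))$. By (B2), the full linear propagator satisfies
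\begin{equation}
\|\mathcal U(t,t')Z\|\le Ce^{(1+\theta)\gamma(t-t')}\|Z\|,\qquad t\ge t'\ge0,\qquad\theta=\tfrac1{100}.
\label{semi}
\end{equation}

Now define
\[
\sigma(t)=\eps\tau^{-1/6}e^{S(t)},\qquad m(t)=\frac{\eps e^{S(t)}}{\phi_*\sqrt{2\pi t}} .
\]
Define $t_1$ by $\sigma(t_1)=\tau^{-13/6}$, and let $t_2$ be the time at which $s=s_2=-2\ln L$. Then $m=e^s(1+o(1))$ for $s_2\le s\le s_0$. For $t\ge t_1$, $m$ and $\sigma/\phi_*$ agree up to a factor $\tau^{C\eta}$.

Since $S(t_1)=\ln(1/\eps)-2\ln\tau$, the window (\ref{window}) gives $S(t_1)\ge\ln\tau$ and $S(t_1)/L\ge6/19-o(1)$. As $6/19>(2/3)^3$ and $\dot S(t)=\gamma(S(t)/L)^{1/3}$, it follows that
\begin{equation}
\dot m/m\ge\tfrac23\gamma\qquad(t\ge t_1).
\label{rate}
\end{equation}
We set
\[
w(x,t)=\frac{\sqrt2}{N\phi_*}\sum_{|k|\le\gamma/\Omega}\beta_k\Bi(x_k(t))e^{ik\cdot x},\qquad G_\eps(x)=w(\xi x,\teq).
\]
For two functions $f,f'$, we write $[f,f']$ for the state with $z=\phi_*(fe_0+if'e_1)$ and $y=0$.

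\begin{lemma}
$G_\eps$ converges in law to $G$. Except with probability $o(\eps)$,
\begin{equation}
\|\Zl(t)\|_\infty\lesssim\eps+\sigma(t)\quad\text{for all }t.
\label{sup}
\end{equation}
With probability tending to one, for all $t\ge t_1$,
\begin{equation}
\|\Zl-[w,\dot w]\|\lesssim\tau^{-1/6}m,\qquad\|[w,\dot w]\|\le CL^{1/2}m,
\label{flat}
\end{equation}
and for $s_2\le s\le s_0$, on any fixed compact set,
\begin{equation}
\|e^{-s}w(\xi\,\cdot,t)-G_\eps\|_{C^4}+\|e^{-s}\gamma^{-1}\dot w(\xi\,\cdot,t)-G_\eps\|_{C^4}\le L^{-9/10}.
\label{frozen}
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge t_1$ and $|k|\le\gamma/\Omega$ we have $x_k\ge cL^{2/3}$, so $\Bi(x_k)^2\simeq e^{2S_k}/(\pi\sqrt{x_k})$. At $\teq$,
\[
2S_k=2L-\tfrac12\xi^2k^2+O(\xi^4k^4/L),\qquad 2S_k\le2L-\tfrac13\xi^2k^2 .
\]
By dominated convergence, the spectral measure of $G_\eps$ converges with all moments to a multiple of $e^{-|k|^2/2}d^2k$. Its total mass is asymptotic to
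\[
\frac1{\phi_*^2}\cdot\frac1{2\pi^2}\cdot\frac{\pi\Omega^2t_0\eps^2}2\cdot\frac{e^{2L}}{\pi\gamma t_0}\cdot\frac{2\pi}{\xi^2}
=\frac{\eps^2e^{2L}}{2\pi\teq\phi_*^2}=1 .
\]
This proves the convergence. The same calculation gives $\E|w|^2\le Cm^2$ and $\E|\dot w|^2\le C\gamma^2m^2$ for $t\ge t_1$.

Moreover, $\partial_t\ln\Bi(x_k)=\gamma[1+O((1+|s|+\xi^2k^2)/L)]$ for $s\ge s_2$. Together with the Airy equation, this shows that the differences in (\ref{frozen}), their $s$-derivatives, and the spatial derivatives of both have root mean square $O(L^{-1}\ln^2L)$. The Sobolev and Markov inequalities give (\ref{frozen}).

For the other bounds it suffices to estimate variances. The Gaussian tail bound and a union bound over sites, cells and a polynomially fine net of times then cost a factor $C\sqrt{\ln\tau}$. Allowing a factor $\tau^\eta$ instead makes the failure probability $o(\eps)$.

Stable modes have $|\delta_k|\ge ck^2$, and $1/|k|$ is integrable in two dimensions. Critical modes form a fraction $O(d)$ of all modes. Lemma 1(c) therefore gives
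\begin{equation}
\E|\Zl(j,t)|^2\le C\eps^2+C\tau^{C\eta}\sigma(t)^2,
\label{var}
\end{equation}
and (\ref{sup}) follows. The second bound in (\ref{flat}) holds because $w$ occupies boundedly many cells.

For the first bound, note that $|k|>\gamma/\Omega$ implies $S_k\le\frac23S\le S-\frac13\ln\tau$. So every mode of $\Zl-[w,\dot w]$ has size $\lesssim\eps$ in the norm $|\cdot|_k$, plus $\tau^{-1/3}\eps e^S$ if it is critical. The root mean square of one frequency piece is $C\gamma$ times the size of its modes. There are $O(\gamma^{-2})$ cells, of which $\lesssim1$ contain critical modes. Hence
\[
\|\Zl-[w,\dot w]\|\lesssim\phi_*^{-1}(\eps\tau^{2/3}+\tau^{-1/6}\sigma)\lesssim\tau^{-1/6}m,
\]
where we used $\eps\le\tau^{-3}$ and $\sigma\ge\tau^{-13/6}$.
\end{proof}

\section{Dynamics through the nonlinear regime}

The argument rests on the following bound. Let $t\ge0$, and let $Z,Z'$ lie within a small distance of a state of bounded norm that is uniform on each sublattice. Then
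\begin{equation}
\|F(Z)-F(Z')\|\le C\gamma\,(\|Z\|+\|Z'\|)\,\|Z-Z'\| .
\label{NL}
\end{equation}
For soft-core bosons, $\|z\|_\cB\le C\gamma\|Z\|$, $\|Mz\|_\cB+\|y\|_\cB\le C\gamma^2\|Z\|$ and $J-J_s=O(\gamma^2)$. By (B1), the terms (\ref{types}) then have total $\cB$-norm $O(\gamma^3\|Z\|^2)$, and likewise for differences. Dividing by $\gamma\phi_*\asymp\gamma^2$ gives (\ref{NL}). For hard-core bosons, (\ref{NL}) is proved in Appendix A.

\subsection{Growth up to small amplitude}

Let $R(t)$ be the part of Duhamel's formula for $Z-\Zl$ that is produced before the time $\min(t,t_1)$. We include in it the $O(\eps^2)$ difference between $y$ and $q$ at $t=-\tau$. As long as $\|Z\|_\infty\lesssim\eps+\sigma$, we have $\|F\|_{\ell^2}\lesssim N(\eps+\sigma)^2$. Lemma 1(a) then gives
\begin{align}
\|R(t)\|_{\ell^2}&\lesssim\tau^{4/3}e^{S(t)}\int_{-\tau}^{t_1}e^{-S(t')}(\eps+\sigma(t'))^2dt'\nonumber\\
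&\lesssim\sigma(t)\big[\eps\tau^{5/2}+\tau^{5/3}\sigma(t_1)\big]\lesssim\tau^{-1/2}\sigma(t).
\label{early}
\end{align}
With (\ref{sup}) and continuity in time, this shows that the assumption on $\|Z\|_\infty$ persists up to $t_1$. For all $t\ge t_1$, (\ref{early}) and (B1) give $\|R(t)\|\lesssim\tau^{-1/6}m(t)$.

After $t_1$ we use the fact that a quadratic source grows faster than the propagator, as in the theory of hydrodynamic instability \cite{grenier}. As long as $\|Z\|\le CL^{1/2}m$, Eqs.~(\ref{semi}), (\ref{rate}) and (\ref{NL}) give
\[
\|Z-\Zl\|\le\tau^{-1/7}m+C\gamma\int_{t_1}^te^{(1+\theta)\gamma(t-t')}Lm(t')^2dt'\le\tau^{-1/7}m+CLm^2,
\]
because $1+\theta<4/3$. By (\ref{flat}) the assumption persists up to $t_2$, where $m\simeq L^{-2}$. Thus
\begin{equation}
\|Z-\Zl\|+\|Z-[w,\dot w]\|\le CL^{-1}e^{s_2}\qquad\text{at }t=t_2 .
\label{t2}
\end{equation}

\subsection{Saturation of a uniform state}

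For $w_0$ in a bounded subset of $\mathbb C$ and $s_2\le s\le s_0$, we construct a state $Z^{w_0}(t)$, uniform on each sublattice, such that
\begin{gather}
\|Z^{w_0}-[w_0e^s,\gamma w_0e^s]\|\le C(e^{3s}+\gamma e^s),\label{trial1}\\
\|\dot Z^{w_0}-\mathcal LZ^{w_0}-F(Z^{w_0})\|\le C\gamma e^s(1+|s|)/L.\label{trial2}
\end{gather}
It will also obey (\ref{profile}), and (\ref{dw}) for hard-core bosons, with $w_j=w_0e^s$ and an error $O(\gamma)$. The hard-core construction is in Appendix A.

For soft-core bosons take
\[
\phi=\phi_*\frac{w_0e^s}{1+|w_0|^2e^{2s}} .
\]
Since $\phi_*^2=8\gamma^2/(\Omega^2u)$, this function solves $\ddot\phi=\gamma^2\phi-\Omega^2u|\phi|^2\phi$. Insert $z=\phi e_0+i\dot\phi e_1$ and $y=0$ in the equations of motion. The terms of order $\gamma^2$ cancel, and the residual of the $z$ equation is
\[
-\ddot\phi\,\Sigma e_1-g_s(t/\tau)\phi\,M'e_0-|\phi|^2\phi\,\mathcal C+O(\gamma^4e^s).
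\]
Here $\mathcal C$ is the cubic coefficient, and $e_0^T\mathcal C=2u$ by Appendix B. The scalar product of the three displayed terms with $e_0$ is
\[
-\frac2{\Omega^2}\ddot\phi+\frac{2t}\tau\phi-2u|\phi|^2\phi=\frac{2(t-\teq)}\tau\phi=O(\gamma^3e^s|s|/L).
\]
Their component orthogonal to $e_0$ lies in the range of $M(g_s)$. It is removed by adding a term $O(\gamma^3e^s)$ to $z$. The residual of the $y$ equation is $O(\gamma^3e^s)$ by (\ref{types}). It is removed by a term of that size in $y$, since $E$ is invertible. These two corrections create new residuals $O(\gamma^4e^s)$. Dividing by $\gamma\phi_*$ gives (\ref{trial1}) and (\ref{trial2}), and $\Psi_j=\sqrt{\chi_j}\,\phi+O(\gamma^2)$.

\subsection{The inhomogeneous profile}

We now prove Theorem 1(i). The remaining time $O(\gamma^{-1}\ln L)$ is too short for a signal to travel the distance $\xi\asymp\gamma^{-1}L^{1/2}$. Each region should therefore saturate like a uniform state.

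By Lemma 2 we may assume that $G_\eps$ is bounded in $C^4$ on a neighborhood of $\cR$. Fix $j_0\in\xi\cR$, and put $w_0=G_\eps(j_0/\xi)$ and $\ell=L^\theta/\gamma$. Let $\Theta$ be a smooth cutoff that equals one within distance $\ell$ of $j_0$ and zero beyond $2\ell$. Multiplication by $\Theta$ is bounded in $\|\cdot\|$, by (B1), (B3) and $\ell\ge1/\gamma$. Let $\tilde Z$ be the exact solution with
\[
\tilde Z(t_2)=Z^{w_0}(t_2)+\Theta\,[Z(t_2)-Z^{w_0}(t_2)].
\]
By locality, $\tilde Z$ and $Z$ agree near $j_0$ for $s\le s_0$, up to an error $Ce^{-c\ell}$.

On the support of $\Theta$, the field $G_\eps(\cdot/\xi)$ differs from $w_0$ by $O(\ell/\xi)=O(L^{\theta-1/2})$. Let $\Delta(s)=\|\tilde Z-Z^{w_0}\|$. Equations (\ref{frozen}), (\ref{t2}), (\ref{trial1}) and property (B3) give $\Delta(s_2)\le CL^{\theta-1/2}e^{s_2}$. While $\Delta\le ce^s$ with a small $c$, Eqs.~(\ref{semi}), (\ref{NL}) and (\ref{trial2}) yield
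\[
\Delta(s)\le Ce^{(1+\theta)(s-s_2)}\Delta(s_2)+C\int_{s_2}^se^{(1+\theta)(s-s')}e^{s'}\Big[\Delta(s')+\frac{1+|s'|}L\Big]ds' .
\]
The integral of $e^{s'}$ is bounded, and $e^{\theta(s-s_2)}\le CL^{2\theta}$. Gronwall's inequality for $e^{-(1+\theta)s}\Delta$ gives
\[
\Delta(s)\le CL^{3\theta-1/2}e^s ,
\]
so the assumption on $\Delta$ persists up to $s_0$. The estimate is uniform in $j_0$, and $3\theta-1/2<-2/5$. This proves (\ref{profile}) and (\ref{dw}).

\subsection{Vortices}

Uniform convergence does not exclude small vortex-antivortex pairs, so Theorem 1(ii) needs control of lattice gradients.

Almost surely $G$ has no degenerate zero and no zero on $\partial\cR$ (Bulinskaya's lemma \cite{AW}). With probability arbitrarily close to one, the zeros of $G_\eps$ are therefore uniformly nondegenerate and separated from each other and from $\partial\cR$. Around each zero take a disc of radius $c\xi L^{-1/3}$, on which $|G_\eps|\le L^{-1/3}$. Outside the discs of half that radius, $|G_\eps|\ge c'L^{-1/3}\gg L^{-2/5}$. By (\ref{profile}), the phase of $\Psi$ there varies by $o(1)$ across a plaquette, and there is no vortex.

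For $j_0$ in a disc, repeat the previous construction with $\tilde Z(t_2)=\Theta Z(t_2)$. This state has norm at most $CL^{-1/3}e^{s_2}$, so $\|\tilde Z\|\le CL^{2\theta-1/3}e^s$. By (\ref{semi}), (\ref{NL}) and (\ref{t2}), $\tilde Z$ differs from the linear evolution of $\Theta\Zl(t_2)$ by at most $CL^{4\theta-2/3}=o(L^{-1/2})$. We apply locality to both evolutions and use (\ref{flat}). At every site of the disc,
\begin{equation}
\big|D\big(z-\phi_*(we_0+i\dot we_1)\big)\big|+|y|=\gamma\phi_*\,o(L^{-1/2})=\phi_*\,o(1/\xi).
\label{core}
\end{equation}

Put $X_j=\Psi_j/(\phi_*\sqrt{\chi_j})$ for soft-core bosons, and $X_j=z_j$ for hard-core bosons. In both cases $X_j$ is a positive multiple of $\Psi_j$, so it has the same vortices. In the soft-core case, the part of $X_j$ that is nonlinear in $Z$ is $O(\gamma^2)=o(1/\xi)$.

The operator $D$ controls nearest-neighbor differences of the linear part of $X$. Indeed, the last row of $M_sz$ is proportional to its value at a site of $B$ minus its mean over the four neighbors, and $\nabla$ compares those neighbors with each other. Also, $\dot w=\gamma w+o(1/\xi)$ by (\ref{frozen}). Hence (\ref{core}) gives
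\[
\tilde X_j:=\frac{X_j}{1+i\gamma\kappa_j}=w(j,t)+\epsilon_j,\qquad
\epsilon_j=o(L^{-1/2}),\qquad \epsilon_j-\epsilon_l=o(1/\xi)\quad(l\sim j).
\]
Here $\kappa_j$ takes one real value on each sublattice, determined by $e_1$.

Let $T$ be the Jacobian of $G_\eps$ at the zero. On every triangle of the disc, the interpolation of $\tilde X$ has Jacobian $e^s(T+o(1))/\xi$. It is therefore bi-Lipschitz on the disc. Its degree on the boundary is ${\rm sgn}\det T$, so it has exactly one zero $x_*$.

At distance more than $\gamma^{-1/2}$ from $x_*$, the phase of $\tilde X$ varies by $o(1)$ across a plaquette. The same is true of $X$, so there is no vortex there. Within distance $2\gamma^{-1/2}$ of $x_*$, we have $|X-\tilde X|\le C\gamma^{1/2}/\xi=o(1/\xi)$. The Jacobian argument then applies to $X$ itself and gives exactly one vortex, of sign ${\rm sgn}\det T$. This completes the proof of Theorem 1.

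\subsection{The doubling time}

To prove Theorem 2, let $t_*<t_1$ be the time at which $\sigma=\eps\tau^{1/4}$. By (\ref{sup}) and (\ref{early}), for $t\le t_*$ the field $\Psi$ equals its Gaussian linear approximation up to $o(\eps)$, except with probability $o(\eps)$. Equation (\ref{var}) gives $|\Psi|(t_c)\le C\eps$. Lemma 1(c), applied to the modes $|k|\le\tau^{-\eta}/t_0$, gives $|\Psi|(t_*)\gtrsim\eps\tau^{1/4}$. Hence $\hat t<t_*$, and at $\hat t$ the Gaussian field has variance $O(\eps^2)$ on both sublattices.

The modes with $\cos k_x+\cos k_y\le1/2$ stay far from the instability. By the proof of Lemma 1, their covariance matrices are at least $c\eps^2$. So for the four corners $\Psi_1,\dots,\Psi_4$ of a plaquette, taken in cyclic order, the Gaussian approximation to $\sum_n\alpha_n\Psi_n$ has variance at least
\[
c\eps^2\int\big(|\alpha_1+\alpha_3e^{i(k_x+k_y)}|^2+|\alpha_2e^{ik_x}+\alpha_4e^{ik_y}|^2\big)d^2k\ge c'\eps^2|\alpha|^2,
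\]
where the integral runs over these modes. The covariance matrix of the Gaussian approximation to $(\Psi_1,\dots,\Psi_4)/\eps$ is thus bounded above and below. This vector lies in a fixed small neighborhood of $(1,i,-1,-i)$ with probability bounded below, and the plaquette then contains a vortex. This proves Theorem 2. The same event bounds from below the sine-weighted vortex count used in Ref.~\cite{source}.

\section{Conclusion}

We have determined the tGW dynamics of the half-filled EBHM from the DW through the first saturation of the SF order, for slow ramps and weak noise. The order parameter is the explicit function (\ref{profile}) of a Gaussian field, whose zeros are the vortices. The scaling laws (\ref{laws}) hold for every $0<4V<U$ and for hard-core bosons. They originate in the collision of a particle mode and a hole mode at the spinodal. This collision gives a soft mode of second order in time, and hence the exponent $1/3$ in place of the overdamped values $1/2$ and $1/4$. Vortex scaling should be measured near $\teq$, since it is absent at the doubling time.

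Three problems remain open. The limit $\tau\le\eps^{-1/3}$ comes from the crude estimate (\ref{early}) and is probably not optimal. The later oscillations and coarsening lie outside the time interval that we control. Finally, quantum fluctuations beyond the Gutzwiller approximation may change the exponents and allow nucleation before the spinodal.

\section*{Appendix A. Hard-core bosons}

Here $z$ has one component per site, $z_j=h_j$ on $A$ and $z_j=b_j$ on $B$. One has $\Psi_j=z_j/(1+|z_j|^2)$ and $(-)^j(2\rho_j-1)=(1-|z_j|^2)/(1+|z_j|^2)$. With $\Sigma_j=-(-)^j$ and $J_s=V/2$, Eq.~(\ref{zeta}) reads
\[
i\Sigma_j\dot z_j=\sum_{l\sim j}\frac{J_sz_j(1-|z_l|^2)-Jz_l+Jz_j^2\bar z_l}{1+|z_l|^2}.
\]
Separating the linear part gives the exact form
\begin{equation}
i\Sigma_j\dot z_j=\sum_{l\sim j}(J_sz_j-Jz_l)+\sum_{l\sim j}\frac{\bar z_l}{1+|z_l|^2}\big[J(z_j-z_l)^2+2(J-J_s)z_jz_l\big].
\label{HC}
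\end{equation}

We have $\|z\|_\cB\le C\|Z\|$. Nearest-neighbor differences have $\cB$-norm at most $C\gamma\|Z\|$, as explained in Sec.~5.4, and $J-J_s=O(\gamma^2)$ for $t\ge0$. Near a bounded uniform state, $(1+|z_l|^2)^{-1}$ is given by a Neumann series that converges in $\cB$. The nonlinear term therefore has $\cB$-norm $O(\gamma^2\|Z\|^3)$, and likewise for differences. Dividing by $\gamma\phi_*\asymp\gamma$ proves (\ref{NL}).

In this case $\phi_*e_0=(1,1)$, and we may take $\phi_*e_1=(-1,1)/(4V)$. We choose $Z^{w_0}=[w_0e^s,\gamma w_0e^s]$, that is,
\[
z_j=w_0e^s\Big(1+\frac{i\gamma\Sigma_j}{4V}\Big).
\]
The residual of the linear part of (\ref{HC}) and the square bracket in (\ref{HC}) are, respectively,
\[
w_0e^s\Big[\frac{8V^2t/\tau-\gamma^2}{4V}+O(\gamma^3)\Big],\qquad
w_0^2e^{2s}\Big[\frac{8V^2t/\tau-\gamma^2}{8V}+O(\gamma^4)\Big].
\]
Since $8V^2t/\tau-\gamma^2=2\gamma^2s/(3L)$, both are $O(\gamma^2e^s(1+|s|)/L)$. This proves (\ref{trial2}), and (\ref{trial1}) is trivial. The nonlinearity thus vanishes to leading order on the growing mode. Saturation comes entirely from the nonlinear relation between $z$ and $\Psi$.

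\section*{Appendix B. Cubic coefficient for soft-core bosons}

Take the uniform state $z=e_0=(p,h,b)$, $y=0$, at $J=J_s$, and expand (\ref{zeta}) in its amplitude. Put $\alpha=\sqrt{\chi_A}=h+\sqrt2p$, so that $g_s\alpha b=1$. To first order, $J\Phi=1/\alpha$ on $A$ and $J\Phi=1/b$ on $B$. The second-order quantities are
\[
q_A=\frac{\sqrt3\,p}{\alpha(3U-2\mu)},\quad q_B=\frac{\sqrt2}{U+2W-2\mu},\quad v_A=Wb^2,\quad v_B=W(p^2-h^2).
\]
The third-order parts of $\Psi$ are
\[
\Psi_A^{(3)}=\sqrt3\,pq_A-\alpha(p^2+h^2),\qquad\Psi_B^{(3)}=\sqrt2\,bq_B-b^3 .
\]
The cubic terms in $i\Sigma\dot z$ are then
\begin{align*}
\mathcal C_p&=v_Ap-\sqrt2g_s\Psi_B^{(3)}-\sqrt3q_A/\alpha+p,\\
\mathcal C_h&=-v_Ah-g_s\Psi_B^{(3)}+h,\\
\mathcal C_b&=v_Bb-g_s\Psi_A^{(3)}-\sqrt2q_B/b+b .
\end{align*}
Using $p^2-h^2+b^2=0$, we obtain
\[
e_0^T\mathcal C=2\big[2h^2-Wb^4-\sqrt3\,pq_A/\alpha-\sqrt2q_B\big]=2u ,
\]
with $u$ as in (\ref{u}).

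To show that $u>0$, set $U=1$. The condition $P'(\mu)=0$ reads
\[
\frac1{W-\mu}=\frac1\mu-\frac2{1-\mu^2}.
\]
It implies $1-2\mu-\mu^2>0$ and $W-\mu>\mu$. Substituting it in the first two terms of (\ref{u}) gives
\[
u=2+\frac{2\mu^2(1-2\mu-\mu^2)}{(1-\mu^2)^2}-\frac{6\mu^2}{(1+\mu)^2(3-2\mu)}-\frac2{1+2(W-\mu)} .
\]
The second term is positive. Since $\mu<1/2$, we have $(1+\mu)^2(3-2\mu)>2(1+2\mu)$. Hence $u>(4\mu-3\mu^2)/(1+2\mu)>0$.

\end{document}
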